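\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{te}{Theorem}[section]
\newtheorem{lem}[te]{Lemma}
\newtheorem{co}[te]{Corollary}
\newtheorem{qu}[te]{Question}
\theoremstyle{remark}
\newtheorem{re}[te]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\E{{\mathbb E}}
\def\Mc{{\mathcal M}}
\def\Pc{{\mathcal P}}
\def\Gc{{\mathcal G}}
\def\Hc{{\mathcal H}}
\def\Oc{{\mathcal O}}
\def\les{\lessapprox}

\begin{document}

\title{Tight decoupling is equivalent to Fourier restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a manifold contains sets of maximal size with square root cancellation in $L^p$ exactly when it carries a measure satisfying the matching Fourier extension estimate. On the sphere, this identifies tight $l^p$ decoupling with the Restriction Conjecture. The main tool is a sampling inequality without logarithmic loss, which also proves the $l^p$ analog of Bourgain's $\Lambda(p)$ theorem conjectured by Demeter, Jung and Ryou.
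\end{abstract}

\maketitle

\section{Tight decoupling and extension estimates in \texorpdfstring{$\R^d$}{Rd}}

Fix a compact set $\Mc\subset\R^d$, an exponent $2<p<\infty$ and a scale $R\ge1$. How large can a finite set $\Pc\subset\Mc$ be, if exponential sums with frequencies in $\Pc$ are to exhibit square root cancellation in $L^p([0,R]^d)$? To make this precise, write $e(z)=e^{2\pi iz}$. For $2\le r<\infty$, let $D_{r,p}(\Pc,R)$ be the least $D$ such that
\begin{equation}\label{defD}
\Big(\frac1{R^d}\int_{[0,R]^d}\Big|\sum_{\xi\in\Pc}a_\xi e(\xi\cdot x)\Big|^pdx\Big)^{1/p}\le D\,|\Pc|^{\frac12-\frac1r}\|a\|_{l^r}
\end{equation}
for all complex coefficients. When $r=2$, this is the $\Lambda(p)$ constant of $R\Pc$. The inequality becomes weaker as $r$ grows.

Taking $a_\xi\equiv1$ and $x$ near the origin gives $D_{r,p}(\Pc,R)\gtrsim|\Pc|^{1/2}R^{-d/p}$. A bounded constant thus forces $|\Pc|\lesssim R^{2d/p}$. Following Demeter \cite{D}, we speak of \emph{tight decoupling} when this size is attained. For $\Mc=[0,1]^d$ it is attained even with $r=2$, by Bourgain's $\Lambda(p)$ theorem \cite{Bo}. The problem is to understand thin sets.

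The next questions were posed by Demeter, Jung and Ryou \cite{DJR}, whose labels we keep. The notation $A\les B$ means that $A\lesssim_\epsilon R^\epsilon B$ for all $\epsilon>0$.

\begin{qu}
Let $\Mc$ be a manifold. Are there sets $\Pc_R\subset\Mc$, $R\gg1$, with $|\Pc_R|\sim R^{2d/p}$ and
\begin{itemize}
\item Q1. $D_{2,p}(\Pc_R,R)\lesssim1$?
\item Q4. $D_{p,p}(\Pc_R,R)\lesssim1$?
\item Q5. $D_{p,p}(\Pc_R,R)\les1$?
\end{itemize}
\end{qu}

It is proved in \cite{DJR} that Q1 has a positive answer when the surface measure satisfies an $L^2\to L^p$ extension estimate. This gives the sharp ranges $p\ge\frac{2(d+1)}{d-1}$ for hypersurfaces with non-zero Gaussian curvature, and $p\ge d(d+1)$ for the moment curve $\Gamma^d$.

Below these thresholds Q4 is the natural substitute, and much less was known. Constant coefficients were treated in \cite{D}, by sampling from a measure whose Fourier transform is in $L^p$. For general coefficients, Q5 was answered in \cite{DJR} in partial ranges using small cap decoupling, for instance for $\Gamma^2$ when $4\le p<6$ and for $\Gamma^3$ when $10\le p<12$. The results on Q4 in these lower ranges were conditional on a conjectured $l^p$ analog of Bourgain's theorem \cite[Conjecture 4.2]{DJR}. That paper also asks whether Q5 for a hypersurface, at $p=\frac{2d}{d-1}$, implies the Restriction Conjecture.

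We prove the conjecture, and we show that Q1, Q4 and Q5 are each equivalent to a Fourier extension problem. For a probability measure $\nu$, write $\widehat{fd\nu}(x)=\int f(\xi)e(\xi\cdot x)d\nu(\xi)$, and let $E_{r,p}(\nu,R)$ be the least $E$ such that
$$\|\widehat{fd\nu}\|_{L^p([0,R]^d)}\le E\|f\|_{L^r(\nu)}$$
for all $f$. The best constants available on $\Mc$ are
$$\mathbf D_{r,p}(\Mc,R)=\inf_{\substack{\Pc\subset\Mc\\|\Pc|=\lceil R^{2d/p}\rceil}}D_{r,p}(\Pc,R),\qquad \mathbf E_{r,p}(\Mc,R)=\inf_{\nu(\Mc)=1}E_{r,p}(\nu,R).$$
Implicit constants may depend on $\Mc$ and the exponents, but never on $R$.

\begin{te}\label{main}
Let $\Mc\subset\R^d$ be compact, without isolated points, and let $2<p<\infty$.

(a) If $2<r<\infty$, then for all $R\ge1$
$$\mathbf D_{r,p}(\Mc,R)\sim\mathbf E_{r,p}(\Mc,R).$$

(b) Let $2\le r<\infty$. If $r=2$, assume also that $\Mc$ lies in a $C^2$ submanifold of dimension $m<d$. The following are equivalent.
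\begin{itemize}
\item[(i)] For each $R\ge1$ there is $\Pc_R\subset\Mc$ with $|\Pc_R|\sim R^{2d/p}$ and $D_{r,p}(\Pc_R,R)\lesssim1$.
\item[(ii)] The same holds along some sequence $R\to\infty$.
\item[(iii)] There is a probability measure $\nu$ on $\Mc$ such that
\begin{equation}\label{global}
\|\widehat{fd\nu}\|_{L^p(\R^d)}\lesssim\|f\|_{L^r(\nu)}\quad\text{for all }f.
\end{equation}
\end{itemize}
\end{te}

No curvature, orthogonality or regularity of $\nu$ is assumed. On the classical manifolds, $\nu$ can be replaced with the normalized surface measure $\sigma$. Let $p_0=\frac{2d}{d-1}$. We use the Restriction Conjecture in its local form
\begin{equation}\label{RC}
E_{p_0,p_0}(\sigma,R)\les1.
\end{equation}
By Tao's $\epsilon$-removal argument \cite{Tao}, this is equivalent to the boundedness of $f\mapsto\widehat{fd\sigma}$ from $L^p(\sigma)$ to $L^p(\R^d)$ for all $p>p_0$. By a paraboloid we mean the graph of $\sum_i\pm\eta_i^2$ over $[0,1]^{d-1}$, for any choice of signs.

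\begin{te}\label{restr}
Let $\Mc$ be the sphere or a paraboloid in $\R^d$.

(a) Q4 has a positive answer at $p$ if and only if $\|\widehat{fd\sigma}\|_{L^p(\R^d)}\lesssim\|f\|_{L^p(\sigma)}$.

(b) Q5 has a positive answer at $p_0$ if and only if the Restriction Conjecture \eqref{RC} holds for $\Mc$.

(c) Suppose Q5 has a positive answer at $p_0$ for some smooth graph over $[0,1]^{d-1}$ with non-zero Gaussian curvature. Then \eqref{RC} holds for the paraboloid with the same signature.
\end{te}

Thus, for $p>p_0$, the $L^p$ extension estimate for the whole sphere is equivalent to the existence of one good set of only $R^{2d/p}$ frequencies at each scale. For the moment curve we obtain unconditional answers in every dimension: Q4 holds exactly when $p>\frac{d^2+d+2}{2}$, and Q5 exactly when $p\ge\frac{d^2+d+2}{2}$.

The underlying principle has nothing to do with exponentials. For a family $\Phi=\{\varphi_1,\ldots,\varphi_N\}$ of functions on a probability space, let $K_{r,p}(\Phi)$ be the least $K$ such that
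$$\Big\|\sum_{n=1}^Na_n\varphi_n\Big\|_p\le KN^{\frac12-\frac1r}\|a\|_{l^r}.$$
The constant $K_p^*$ of \cite{DJR} is $K_{p,p}$.

\begin{te}\label{select}
Let $2<r<\infty$, $2\le p<\infty$, and assume $\|\varphi_n\|_p\le1$. For each $1\le M\le N$ there is $\Psi\subset\Phi$ with $|\Psi|=M$ and
$$K_{r,p}(\Psi)\lesssim_{p,r}1+\Big(\frac MN\Big)^{1/2}K_{r,p}(\Phi).$$
\end{te}

This contains \cite[Conjecture 4.2]{DJR}, together with its endpoint $p=q$, which was not conjectured. The $l^2$ selection theorems of \cite{Bo,Bo2,Tal,DJR} use a polynomial gap between $M$ and $N$ to absorb a logarithm. Theorem \ref{select} needs no gap, and in this generality it is false for $r=2$.

Section \ref{s2} derives Theorem \ref{main} from a sampling theorem. Section \ref{s3} proves Theorem \ref{restr} and works out the examples, and Section \ref{s4} treats Theorem \ref{select}. The sampling theorem is proved in Section \ref{s5}. Its core is Theorem \ref{rearr}, a dimension free comparison between the decreasing rearrangement of a linear functional on a random sample and its true rearrangement.

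We do not prove new extension estimates for surface measures. Our sets are random, and the problem of explicit examples (Q3 in \cite{DJR}) is not addressed here.

\section{A general answer for Questions Q1, Q4 and Q5}\label{s2}

We need two ingredients. The first is the following sampling theorem.

\begin{te}\label{sample}
Let $2\le p<\infty$. Let $\nu$ be a probability measure on a finite set $\Omega$, and let $(\varphi_\omega)_{\omega\in\Omega}$ be functions on a probability space with $\|\varphi_\omega\|_p\le1$. Put
$$Tf=\int_\Omega f(\omega)\varphi_\omega\,d\nu(\omega),$$
and let $\|T\|_{r\to p}$ be the norm of $T:L^r(\nu)\to L^p$. Draw $\omega_1,\ldots,\omega_M$ independently with law $\nu$, and consider the event that
\begin{equation}\label{samp}
\Big\|\sum_{j=1}^Ma_j\varphi_{\omega_j}\Big\|_p\le C\big(1+M^{1/2}\|T\|_{r\to p}\big)M^{\frac12-\frac1r}\|a\|_{l^r}\quad\text{for all }a\in\C^M.
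\end{equation}

(a) If $2<r<\infty$, this event has probability at least $1-2\exp(-3M^{1-r'/2})\ge\frac9{10}$, with $C=C(p,r)$.

(b) Let $r=2<p$. If $|\varphi_\omega|\le1$ and $\|T\|_{2\to2}\le M^{-\frac12-\kappa}$ for some $\kappa>0$, it has probability at least $\frac34$, with $C=C(p,\kappa)$.
\end{te}

Part (a) is the main new estimate. Part (b) is a weighted, non-orthogonal version of \cite[Theorem 2.1(b)]{DJR}. The second ingredient is a standard form of the uncertainty principle.

\begin{lem}\label{stable}
(a) Translating the cube $[0,R]^d$ does not change $E_{r,p}(\nu,R)$, and $E_{r,p}(\nu,CR)\lesssim_CE_{r,p}(\nu,R)$.

(b) If $\xi,\tilde\xi$ are bounded measurable maps from a probability space $(\Omega,\mu)$ to $\R^d$ with $|\xi-\tilde\xi|\le C/R$, then $E_{r,p}(\tilde\xi_*\mu,R)\lesssim_CE_{r,p}(\xi_*\mu,R)$.
\end{lem}
\begin{proof}
For (a), modulate $f$ and cover the larger cube with translates of the smaller one. For (b), taking conditional expectations shows that $E_{r,p}(\xi_*\mu,R)$ is the norm of the operator $f\mapsto\int f(\omega)e(\xi(\omega)\cdot x)d\mu(\omega)$ from $L^r(\mu)$ to $L^p([0,R]^d)$. Now use the triangle inequality in the expansion
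$$e(\tilde\xi\cdot x)=e(\xi\cdot x)\sum_\alpha\frac{(2\pi i)^{|\alpha|}}{\alpha!}\big(R(\tilde\xi-\xi)\big)^\alpha\Big(\frac xR\Big)^\alpha.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\nu_\Pc$ is the uniform probability measure on $\Pc$, the definitions give
\begin{equation}\label{ED}
E_{r,p}(\nu_\Pc,R)=R^{d/p}|\Pc|^{-1/2}D_{r,p}(\Pc,R).
\end{equation}
Hence $\mathbf E_{r,p}(\Mc,R)\le\mathbf D_{r,p}(\Mc,R)$.

For the converse, let $\nu$ be a probability measure on $\Mc$ and put $M=\lceil R^{2d/p}\rceil$. Testing with $f=1$ near the origin shows that $E_{r,p}(\nu,R)\gtrsim1$. Partition $\Mc$ into finitely many Borel sets of diameter at most $1/R$, and move the mass of each to one of its points. By Lemma \ref{stable}, the resulting measure $\nu'$ has $E_{r,p}(\nu',R)\lesssim E_{r,p}(\nu,R)$.

Apply Theorem \ref{sample}(a) to $\nu'$ and the functions $\varphi_\xi(x)=e(\xi\cdot x)$ on $[0,R]^d$, with normalized Lebesgue measure. Here $\|T\|_{r\to p}=R^{-d/p}E_{r,p}(\nu',R)$, so
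$$1+M^{1/2}\|T\|_{r\to p}\lesssim E_{r,p}(\nu,R).$$
We obtain points $\xi_1,\ldots,\xi_M\in\Mc$ satisfying \eqref{samp}, possibly with repetitions. Since $\Mc$ has no isolated points, we can make them distinct by moving each one within $\Mc$ by at most $1/R$. By Lemma \ref{stable}(b) with $\Omega=\{1,\ldots,M\}$, the resulting set satisfies $D_{r,p}(\Pc,R)\lesssim E_{r,p}(\nu,R)$. This proves (a).

We turn to (b). Clearly (i) implies (ii). The passage from (ii) to (iii) is the limiting argument of \cite[Proposition 2.6]{DJR}. Let $\nu$ be a weak* limit of the measures $\nu_{\Pc_R}$ along a subsequence. For continuous $f$ we have $\widehat{fd\nu_{\Pc_R}}\to\widehat{fd\nu}$ pointwise and $\|f\|_{L^r(\nu_{\Pc_R})}\to\|f\|_{L^r(\nu)}$. By \eqref{ED} and Lemma \ref{stable}(a), the extension constants of $\nu_{\Pc_R}$ on $[-R/2,R/2]^d$ are bounded. Fatou's lemma and density give \eqref{global}.

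For $r>2$, (iii) implies (i) by part (a). Let $r=2$. For small $\rho$, the part of $\Mc$ in a ball $B_\rho$ lies in a box with $m$ sides of length $O(\rho)$ and $d-m$ sides of length $O(\rho^2)$. If $f=1_{B_\rho}$, then $|\widehat{fd\nu}|\gtrsim\nu(B_\rho)$ on a small multiple of the dual box, whose volume is $\sim\rho^{-(2d-m)}$. So \eqref{global} gives
$$\nu(B_\rho)\lesssim\rho^{2(2d-m)/p}.$$
Define $\nu'$ and $T$ as before. Majorizing $1_{[0,R]^d}$ by a smooth bump and using Schur's test, we get
\begin{align*}
\|Tf\|_2^2&\lesssim\iint\frac{|f(\xi)||f(\xi')|}{(1+R|\xi-\xi'|)^{d+1}}\,d\nu'(\xi)d\nu'(\xi')\\
&\lesssim\sup_{B_{1/R}}\nu'(B_{1/R})\,\|f\|_{L^2(\nu')}^2\lesssim M^{-1-\frac1d}\|f\|_{L^2(\nu')}^2.
\end{align*}
For large $R$, Theorem \ref{sample}(b) applies with $\kappa=\frac1{4d}$, and we conclude as in part (a). Bounded values of $R$ are trivial.
\end{proof}

\begin{re}
The sets in (i) may be taken $1/R$-separated. Choose a smooth $\psi\ge0$ supported in $[-\frac12,\frac12]^d$ with $\widehat\psi\ge0$ and $\widehat\psi(0)>0$. If $D_{r,p}(\Pc,R)\lesssim1$, then
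$$\sum_{\xi,\xi'\in\Pc}\widehat\psi(R(\xi-\xi'))=\frac1{R^d}\int\psi\Big(\frac xR\Big)\Big|\sum_{\xi\in\Pc}e(\xi\cdot x)\Big|^2dx\lesssim|\Pc|.$$
So only $O(|\Pc|)$ pairs are at distance at most $c/R$, and $\Pc$ has a $1/R$-separated subset of comparable size. Such a subset still has a bounded constant.
\end{re}

\section{Homogeneous manifolds; the Restriction Conjecture}\label{s3}

Call a smooth submanifold $\Oc\subset\R^d$ \emph{homogeneous} if a Lie group of invertible affine maps acts transitively on it. Spheres, cones without their vertex, the full moment curve and the full graph of any quadratic map are homogeneous. A familiar averaging argument shows that, on such a manifold, no measure does better than surface measure.

\begin{lem}\label{average}
Let $\Mc,\Mc'$ be compact subsets of a homogeneous manifold $\Oc$. Assume $\Mc$ has positive surface measure, and let $\sigma$ be its normalized surface measure. Then
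$$E_{r,p}(\sigma,R)\lesssim E_{r,p}(\nu,R),$$
uniformly over $R\ge1$ and probability measures $\nu$ on $\Mc'$.
\end{lem}
\begin{proof}
Let $d\gamma$ be right Haar measure on the group, and fix $\xi_0\in\Oc$. The map $\gamma\mapsto\gamma\xi_0$ is a submersion onto $\Oc$. So there is a compact set $H_1$ such that the image of $d\gamma|_{H_1}$ dominates a positive multiple of $\sigma$, and a compact set $H_2$ with $\Mc'\subset H_2\xi_0$. Put $H=H_1H_2^{-1}$. By right invariance, the image of $d\gamma|_H$ under $\gamma\mapsto\gamma\xi$ dominates the same multiple of $\sigma$ for every $\xi\in\Mc'$. Therefore
$$\sigma\le C\bar\nu,\qquad\bar\nu=\int_H\gamma_*\nu\,d\gamma.$$
A change of variables and Lemma \ref{stable}(a) give $E_{r,p}(\gamma_*\nu,R)\lesssim E_{r,p}(\nu,R)$ for $\gamma\in H$. Write $fd\sigma=Fd\bar\nu$, so that $\|F\|_{L^r(\bar\nu)}\lesssim\|f\|_{L^r(\sigma)}$. By the inequalities of Minkowski and H\"older,
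$$\|\widehat{fd\sigma}\|_{L^p([0,R]^d)}\lesssim E_{r,p}(\nu,R)\int_H\|F\|_{L^r(\gamma_*\nu)}d\gamma\lesssim E_{r,p}(\nu,R)\|F\|_{L^r(\bar\nu)}.\qedhere$$
\end{proof}

Combining this with Theorem \ref{main} gives the following criterion.

\begin{co}\label{homog}
Let $\Mc$ be the closure of a non-empty, relatively compact open subset of a homogeneous manifold of dimension $1\le m<d$, and let $2<p<\infty$. If $2<r<\infty$, then
$$\mathbf D_{r,p}(\Mc,R)\sim E_{r,p}(\sigma,R).$$
If $2\le r<\infty$, statement (i) of Theorem \ref{main} holds if and only if \eqref{global} holds with $\nu=\sigma$.
\end{co}

\begin{proof}[Proof of Theorem \ref{restr}]
Parts (a) and (b) follow from Corollary \ref{homog} with $r=p$. Note that \eqref{ED} and Lemma \ref{average} apply to any set with $|\Pc|\sim R^{2d/p}$.

Part (c) uses parabolic rescaling, as in the passage from the sphere to the paraboloid in \cite{Tao}. Let the surface be the graph of $\Pi$, and write $p=p_0$. By \eqref{ED}, for each large $R$ it carries a probability measure $\nu$ with $E_{p,p}(\nu,R)\les1$. Put $\rho=R^{-1/3}$. Some cap $\tau$, lying over a cube of side $\rho$, has $\nu(\tau)\gtrsim\rho^{d-1}$. The normalized restriction $\nu_\tau$ satisfies
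$$E_{p,p}(\nu_\tau,R)\le\nu(\tau)^{-1/p'}E_{p,p}(\nu,R)\les\rho^{-(d-1)/p'}.$$
Fix $\eta_0$ in that cube. There is a matrix $A$, with $A$ and $A^{-1}$ uniformly bounded, such that on the cube
$$\Pi(\eta_0+\rho Au)=\Pi(\eta_0)+\rho\nabla\Pi(\eta_0)\cdot Au+\rho^2\big(Q(u)+O(\rho)\big),\qquad Q(u)=\sum_i\pm u_i^2.$$
Hence the affine map
$$L(\eta,\zeta)=\Big(\rho^{-1}A^{-1}(\eta-\eta_0),\ \rho^{-2}\big(\zeta-\Pi(\eta_0)-\nabla\Pi(\eta_0)\cdot(\eta-\eta_0)\big)\Big)$$
sends $\tau$ into the $O(\rho)$-neighborhood of a fixed compact piece of the graph of $Q$. Its linear part has norm $O(\rho^{-2})$ and determinant $\sim\rho^{-(d+1)}$ in absolute value. The transpose thus maps $[0,\rho^{-1}]^d$ into a ball of radius $O(R)$, and changing variables gives
$$E_{p,p}(L_*\nu_\tau,\rho^{-1})\lesssim\rho^{\frac{d+1}p}E_{p,p}(\nu_\tau,R)\les\rho^{\frac{d+1}p-\frac{d-1}{p'}}=1.$$
The last equality is where $p=p_0$ is used. By Lemma \ref{stable}(b), we may project $L_*\nu_\tau$ vertically onto the graph of $Q$. Lemma \ref{average} then gives $E_{p,p}(\sigma,R^{1/3})\les1$ for the paraboloid, which is \eqref{RC}.
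\end{proof}

We now apply these results to two families of manifolds.
\smallskip

\textbf{Example 1:} Let $\Gamma^d=\{(\eta,\eta^2,\ldots,\eta^d):\eta\in[0,1]\}$, $d\ge2$, and put $p_*=\frac{d^2+d+2}2$. Drury \cite{Dru} proved \eqref{global} for $\sigma$ when
$$p>p_*\quad\text{and}\quad p\ge\frac{d(d+1)}2r'.$$
The first condition is necessary because $\widehat{d\sigma}\notin L^{p_*}$, see \cite{ACK}. The second is necessary by testing on short arcs. By Corollary \ref{homog}, this is the exact range of $(r,p)$, $2\le r<\infty$, in which $\Gamma^d$ admits tight decoupling. Taking $r=p$, we see that Q4 has a positive answer if and only if $p>p_*$.

Interpolating Drury's diagonal estimates with the trivial bound $E_{1,1}(\sigma,R)\le R^d$ gives $E_{p_*,p_*}(\sigma,R)\les1$. On the other hand, an arc of length $\delta=R^{-1/d}$ gives $E_{p,p}(\sigma,R)\gtrsim\delta^{1-p_*/p}$. So Q5 has a positive answer if and only if $p\ge p_*$.
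\medskip

\textbf{Example 2:} Let $\Mc$ be a smooth compact hypersurface. A non-zero measure on $\Mc$ cannot have Fourier transform in $L^p$ with $p\le p_0$, by \cite{AN}. So Q4 fails in this range, as was noted in \cite{DJR}. By Theorem \ref{main}, it holds whenever the $L^p\to L^p$ extension estimate does.

For the circle and the parabola this means $p>4$. At $p=4$ we have $E_{4,4}(\sigma,R)\sim(\log 2R)^{1/4}$. The upper bound follows from \cite[Theorem 1.2]{Ho} and H\"older's inequality, and the lower bound from $f=1$. Corollary \ref{homog} gives the exact growth
$$\mathbf D_{4,4}(\Mc,R)\sim(\log 2R)^{1/4}.$$

For positively curved surfaces in $\R^3$, the $L^p\to L^p$ estimate for all $p>3$ is the main result of the recent preprint \cite{OAI}. Granting that result, which is used nowhere else in this paper, Q4 holds for these surfaces exactly when $p>3$.

\section{The \texorpdfstring{$l^p$}{lp} analog of Bourgain's theorem}\label{s4}

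Throughout this section, $\nu$ is uniform on $\{1,\ldots,N\}$ and $T$ is the operator associated with $\Phi$ in Theorem \ref{sample}. Then
$$\|T\|_{r\to p}=N^{-1/2}K_{r,p}(\Phi).$$

\begin{proof}[Proof of Theorem \ref{select}]
If $M>N/8$, any subset of size $M$ works. Otherwise, draw $4M$ independent indices. The expected number of draws that repeat an earlier one is at most $8M^2/N\le M$. By Markov's inequality, there are at least $M$ distinct indices with probability at least $\frac23$. So with positive probability this happens together with the conclusion of Theorem \ref{sample}(a). Keep $M$ distinct indices and set the other coefficients in \eqref{samp} equal to zero.
\end{proof}

The case $q<p$ of the next result is \cite[Conjecture 4.2]{DJR}.

\begin{co}
Let $2\le q\le p<\infty$ with $p>2$, and let $\Phi$ be a finite orthonormal system with $\|\varphi_n\|_\infty\le B$. There is $\Psi\subset\Phi$ such that
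$$K_p^*(\Psi)\lesssim1\quad\text{and}\quad|\Psi|\sim K_q^*(\Phi)^{-2q/p}|\Phi|^{q/p}.$$
The implicit constants depend only on $p$ and $B$.
\end{co}
\begin{proof}
Let $\alpha=\|T\|_{q\to q}=N^{-1/2}K_q^*(\Phi)$. Orthonormality and boundedness give $N^{-1/2}\le\alpha\le B$. Thus $M=\lceil\alpha^{-2q/p}\rceil$ is at most $N$ and is comparable to $\alpha^{-2q/p}$. Since $\|T\|_{\infty\to\infty}\le B$, the Riesz--Thorin theorem gives
$$N^{-1/2}K_p^*(\Phi)=\|T\|_{p\to p}\le\alpha^{q/p}B^{1-q/p}\lesssim M^{-1/2}.$$
Apply Theorem \ref{select} to the functions $\varphi_n/B$, with $r=p$.
\end{proof}

\begin{re}
The bound in Theorem \ref{select} is sharp for all $M$. For $\Phi=\{e(nx):1\le n\le N\}$ we have $K_{r,p}(\Phi)\sim N^{\frac12-\frac1p}$, while each subset of size $M$ has $K_{r,p}\gtrsim1+M^{1/2}N^{-1/p}$.

The theorem fails for $r=2<p$. Let $\Phi$ consist of the $N=n^k$ products $\varepsilon_{1,i_1}\cdots\varepsilon_{k,i_k}$, $1\le i_1,\ldots,i_k\le n$, of independent random signs. The inequalities of Khintchine and Minkowski give $K_{2,p}(\Phi)\le C_p^k$, for every $n$. If $n$ is large, each $\Psi\subset\Phi$ with $|\Psi|\ge C_p^{-2k}N$ contains the functions indexed by a product of $k$ two-element sets \cite{Er}. Summing these functions shows that $K_{2,p}(\Psi)\ge2^{k(\frac12-\frac1p)}$, which is unbounded in $k$. So the gap hypothesis in the $l^2$ endpoint theorem of \cite{DJR} cannot simply be dropped.
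\end{re}

\section{Probabilistic estimates}\label{s5}

We keep the notation of Theorem \ref{sample} and work on the dual side. For $g\in L^{p'}$ write
$$G(\omega)=\int g\varphi_\omega,\qquad\text{so that}\qquad\|G\|_{L^{r'}(\nu)}\le\|T\|_{r\to p}\|g\|_{p'}.$$
The same convention links $h$ with $H$, $g_1$ with $G_1$, and so on. We must bound $\sum_j|G(\omega_j)|^{r'}$ for all $g$ at once.

For $r=2$, estimates of this kind go back to Bourgain \cite{Bo} and Talagrand \cite{Tal}; see \cite{BIK} for a short recent proof. They involve $\|G\|_{L^2(\nu)}$, which is too large for our purpose, and in general they lose a logarithm. Sampling estimates for smaller exponents on finite dimensional spaces appear in \cite{DK}. We need a bound that is free of the dimension, and we obtain it by controlling the whole distribution of $G$ on the sample.

Let $G^*$ be the decreasing rearrangement of $|G|$ with respect to $\nu$, and let $\Hc F(t)=\frac1t\int_0^tF$. For $0<t\le1$ put
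$$A_t(g)=\Hc G^*(t)=\sup\Big\{\frac1t\int|G|w\,d\nu:\ 0\le w\le1,\ \int w\,d\nu\le t\Big\}.$$
This is a seminorm in $g$. Moreover $A_t(g)$ is non-increasing in $t$, $tA_t(g)$ is non-decreasing, and
\begin{equation}\label{quantile}
\nu\big(|G|>A_t(g)\big)\le t.
\end{equation}
For $1\le k\le M$, let $S_k(g)$ be the sum of the $k$ largest of the numbers $|G(\omega_j)|$, and let $L_k=\log(eM/k)$.

\begin{te}\label{rearr}
Let $u\ge1$. With probability at least $1-2e^{-u}$, we have
$$S_k(g)\lesssim_pM\int_0^{k/M}A_t(g)\,dt+\sqrt{kL_k}+\min(k,u)$$
for all $1\le k\le M$ and all $g$ with $\|g\|_{p'}\le1$.
\end{te}

The proof compresses a bad $g$ to one that depends on few sample points, and tests it on the remaining ones. This idea is common to \cite{Bo} and to the sample compression arguments of \cite{LW}, and the compression uses Maurey's empirical method \cite{Pi}. Two further points remove all losses. We compress the distance to a fixed convex set, so that the main term is never approximated. We also induct on $k$, so that the few largest values, which do not concentrate, are handled at the previous step.

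\begin{proof}
All functions $g$ below lie in the unit ball of $L^{p'}$, so $|G|\le1$. Since $S_k\le2S_{k'}$ when $k/2<k'\le k$, we may assume that $k$ is a power of two. Let $c=e^{-13}/4$ and define
$$N_k(g)=\sum_{\substack{j\le k\\j\text{ a power of }2}}jA_{cj/M}(g),\qquad\Delta_k=\sup_g\big(S_k(g)-N_k(g)\big).$$
The seminorm $N_k$ does not depend on the sample. The monotonicity properties of $A_t$ give $N_k(g)\lesssim M\int_0^{k/M}A_t(g)dt$, so it suffices to prove
\begin{equation}\label{goal}
\Delta_k\lesssim_p\sqrt{kL_k}+\min(k,u).
\end{equation}
Call $k$ \emph{small} if $k\le u$ or $k<4L_k$. For small $k$, \eqref{goal} follows from $\Delta_k\le k$. Note that $k=1$ is small.

Suppose $k$ is not small. For $v\in L^p$ define
$$\rho(v)=\max_g\Big(\operatorname{Re}\int gv-N_k(g)\Big).$$
The maximum is attained by weak compactness, and $|\rho(v)-\rho(v')|\le\|v-v'\|_p$. We have $\Delta_k=\sup\rho(v)$, where the supremum is over
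\begin{equation}\label{v}
v=\sum_{j\in I}a_j\varphi_{\omega_j},\qquad|I|=k,\quad|a_j|\le1.
\end{equation}
Put $\ell=\lfloor k/(4L_k)\rfloor$, so that $k/(8L_k)\le\ell\le k/4$.
\medskip

Step 1. \emph{Compression.} A \emph{code} $\beta$ is a multiset of $\ell$ pairs $(j,z)$ with $1\le j\le M$ and $z\in\{\pm1\pm i\}$. Set
$$v_\beta=\frac k\ell\sum_{(j,z)\in\beta}z\varphi_{\omega_j}.$$
We claim that for each $v$ as in \eqref{v} there is a code with
\begin{equation}\label{maurey}
\|v-v_\beta\|_p\le\epsilon_k:=C_p\sqrt{kL_k}.
\end{equation}
Indeed, the unit disc lies in the convex hull of $\{\pm1\pm i\}$. So there is a random pair $(j,z)$ with $j$ uniform on $I$ and $\E(z\,|\,j)=a_j$. Let $\beta$ consist of $\ell$ independent copies of this pair. Then $\E v_\beta=v$. Since $L^p$ has type 2, we get $\E\|v-v_\beta\|_p\lesssim_pk/\sqrt\ell$, which proves the claim.

Because codes are unordered, their number is at most
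$$\binom{4M+\ell-1}{\ell}\le\Big(\frac{5eM}\ell\Big)^\ell\le\big(40L_ke^{L_k}\big)^\ell\le e^{5L_k\ell}\le e^{2k}.$$

Step 2. \emph{Testing the compressed functionals.} For each possible value of $v_\beta$, fix in advance a maximizer in the definition of $\rho(v_\beta)$, and call it $g_\beta$. It depends only on the sample points whose indices occur in $\beta$. Condition on these points. By \eqref{quantile}, each of the others satisfies
\begin{equation}\label{exceed}
|G_\beta(\omega_j)|>A_{ck/M}(g_\beta)
\end{equation}
with probability at most $ck/M$, independently. The probability that at least $k/4$ of them do so is at most
$$\binom M{k/4}\Big(\frac{ck}M\Big)^{k/4}\le(4ec)^{k/4}=e^{-3k}.$$
Take a union bound over all codes and all $k$ that are not small. The total probability is at most $\sum_{k>u}e^{-k}\le2e^{-u}$. Outside this event, for every code, \eqref{exceed} holds for at most $\ell+k/4\le k/2$ indices. Consequently
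\begin{equation}\label{halve}
S_k(g_\beta)\le S_{k/2}(g_\beta)+kA_{ck/M}(g_\beta).
\end{equation}

Step 3. \emph{Induction on $k$.} Take $v$ as in \eqref{v} and $\beta$ as in \eqref{maurey}. Then
\begin{align*}
\rho(v)&\le\rho(v_\beta)+\epsilon_k=\operatorname{Re}\int g_\beta v_\beta-N_k(g_\beta)+\epsilon_k\\
&\le\operatorname{Re}\int g_\beta v-N_k(g_\beta)+2\epsilon_k\le S_k(g_\beta)-N_k(g_\beta)+2\epsilon_k\\
&\le S_{k/2}(g_\beta)-N_{k/2}(g_\beta)+2\epsilon_k,
\end{align*}
where the last step is \eqref{halve}. Thus $\Delta_k\le\Delta_{k/2}+2\epsilon_k$. Iterate until a small index is reached. Since $L_j\le L_k(1+\log(k/j))$ for $j\le k$, the sum of $\sqrt{jL_j}$ over powers of two $j\le k$ is $O(\sqrt{kL_k})$. This gives \eqref{goal}.
\end{proof}

\begin{co}\label{norms}
Let $1<s\le2$ and $u\ge1$. With probability at least $1-2e^{-u}$, for all $g\in L^{p'}$,
$$\Big(\sum_{j=1}^M|G(\omega_j)|^s\Big)^{1/s}\lesssim_{p,s}M^{1/s}\|G\|_{L^s(\nu)}+\big(W_s+u^{1/s}\big)\|g\|_{p'},$$
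where $W_s=M^{\frac1s-\frac12}$ if $s<2$, and $W_2=\log(eM)$.
\end{co}
\begin{proof}
Let $\|g\|_{p'}=1$. By Theorem \ref{rearr}, the $k$-th largest of the $|G(\omega_j)|$ is at most
$$\frac{S_k(g)}k\lesssim\Hc^2G^*(k/M)+\sqrt{L_k/k}+\min(1,u/k).$$
Raise to the power $s$ and sum over $k$. Since $\Hc^2G^*$ is non-increasing, two applications of Hardy's inequality bound the first sum by $M\int_0^1(\Hc^2G^*)^s\lesssim M\|G\|_{L^s(\nu)}^s$. The other two sums are $O(W_s^s)$ and $O(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sample}(a)]
Use Corollary \ref{norms} with $s=r'$ and $u=3M^{1-s/2}$. As $\frac1s-\frac12=\frac12-\frac1r$, it gives
$$\Big(\sum_{j=1}^M|G(\omega_j)|^{r'}\Big)^{1/r'}\lesssim\big(1+M^{1/2}\|T\|_{r\to p}\big)M^{\frac12-\frac1r}\|g\|_{p'}.$$
This is the dual form of \eqref{samp}.
\end{proof}

For part (b) we need one more lemma. It is a version of Talagrand's estimate \cite[Theorem 19.3.1]{Talb} for independent samples. We include a proof, which is a minimal norm variant of the greedy argument of Burstein, Iosevich and Krause \cite{BIK}.

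\begin{lem}\label{gap}
Let $\kappa>0$, $M\ge20$, and
$$\Gc=\{g:\ \|g\|_{p'}\le1,\ \|G\|_{L^2(\nu)}\le M^{-\frac12-\kappa}\}.$$
With probability at least $\frac9{10}$, we have $\sum_j|G(\omega_j)|^2\lesssim_{p,\kappa}1$ for all $g\in\Gc$.
\end{lem}
\begin{proof}
Fix a $\frac1M$-net $Z$ of the unit disc with $|Z|\le M^3$. A \emph{record} of length $i$ is a sequence of pairs $(j_n,z_n)\in\{1,\ldots,M\}\times Z$, $1\le n\le i$. It defines the closed convex set
$$\{h\in\Gc:\ |H(\omega_{j_n})-z_n|\le\tfrac1M\text{ for }1\le n\le i\}.$$
If this set is non-empty, let $h$ be its element of least $L^{p'}$ norm. It depends only on the record and on $\omega_{j_1},\ldots,\omega_{j_i}$.

Put $\tau_i=M^{-\kappa/2}i^{-1/2}$, and fix an integer $b\ge\max(3,5/\kappa)$. By Chebyshev's inequality, each of the other sample points satisfies $|H(\omega_j)|>\tau_i$ with conditional probability at most $iM^{-1-\kappa}$. At least $bi$ of them do so with probability at most $(eM^{-\kappa}/b)^{bi}\le M^{-5i}$. There are at most $M^{4i}$ records of length $i$. So, outside an event of probability at most $2/M$, every record of length $i\ge1$ satisfies
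\begin{equation}\label{few}
\#\{j:\ |H(\omega_j)|>\tau_i\}\le(b+1)i.
\end{equation}

Given $g\in\Gc$, build a record as follows. Start with $h_0=0$. Given $h_i$, let $j_{i+1}$ attain
$$\lambda_i=\max_j|G(\omega_j)-H_i(\omega_j)|,$$
and pick $z_{i+1}\in Z$ within $\frac1M$ of $G(\omega_{j_{i+1}})$. Let $h_{i+1}$ be the function associated with the extended record. The convex sets are decreasing and contain $g$. We use the inequality
$$\Big\|\frac{h+h'}2\Big\|_{p'}^2+(p'-1)\Big\|\frac{h-h'}2\Big\|_{p'}^2\le\frac{\|h\|_{p'}^2+\|h'\|_{p'}^2}2,$$
see \cite{BCL}. Together with the minimality of $h_i$, it gives
$$\|h_{i+1}\|_{p'}^2-\|h_i\|_{p'}^2\ge\frac{p'-1}2\|h_{i+1}-h_i\|_{p'}^2\ge\frac{p'-1}2\Big(\lambda_i-\frac2M\Big)_+^2.$$
Summing yields $\sum_{i\le M}\lambda_i^2\lesssim_p1$. By \eqref{few}, all but $(b+1)i$ of the values $|G(\omega_j)|$ are at most $\lambda_i+\tau_i$. Hence
$$\sum_{j=1}^M|G(\omega_j)|^2\le(b+1)\Big(1+\sum_{i=1}^M(\lambda_i+\tau_i)^2\Big)\lesssim1+M^{-\kappa}\log(eM)\lesssim1.\qedhere$$
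\end{proof}

\begin{proof}[Proof of Theorem \ref{sample}(b)]
We may assume $M\ge20$. Let $q=2p$. With probability at least $\frac34$, the conclusion of Corollary \ref{norms} holds in $L^q$ with $s=2$ and $u=3$, and that of Lemma \ref{gap} holds in $L^p$ with $\kappa/2$ in place of $\kappa$.

Let $\|g\|_{p'}\le1$, and write $g=g_1+g_2$ with $g_1=g1_{\{|g|>M^{\kappa/2}\}}$. Since $q'<p'$, we have $\|g_1\|_{q'}\le M^{-\delta}$ for some $\delta=\delta(p,\kappa)>0$. Also $\|G_1\|_{L^2(\nu)}\le\|T\|_{2\to p}$. Corollary \ref{norms} gives
$$\Big(\sum_j|G_1(\omega_j)|^2\Big)^{1/2}\lesssim M^{1/2}\|T\|_{2\to p}+M^{-\delta}\log(eM)\lesssim M^{1/2}\|T\|_{2\to p}+1.$$
For the bounded part, $\|g_2\|_2\le M^{\kappa/2}$, so the hypothesis gives $\|G_2\|_{L^2(\nu)}\le M^{-\frac12-\frac\kappa2}$. Lemma \ref{gap} then shows that $\sum_j|G_2(\omega_j)|^2\lesssim1$. Adding the two estimates and dualizing proves \eqref{samp}.
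\end{proof}

\begin{re}
The proof of Theorem \ref{rearr} uses the geometry of $L^p$ only through its type 2 property. So Theorem \ref{sample}(a) and Theorem \ref{select} hold for vectors in the unit ball of any Banach space of type 2. One works in their finite dimensional span, where the maximum defining $\rho$ is attained.
\end{re}

\end{document}
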